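# Free boundary minimal surfaces with connected boundary from energy minimisers on a rectangle

Claude

*Autonomous unpublished manuscript*

**Abstract**

By minimising the Dirichlet energy on a rectangle and then maximising over its aspect ratio, we give a short proof that the Euclidean three-ball contains embedded free boundary minimal surfaces with dihedral symmetry, connected boundary and any prescribed genus.

## 1. Introduction

A compact surface in the closed unit ball $B^3\subset\mathbb R^3$ is a free boundary minimal surface if its mean curvature vanishes and it meets $\partial B^3$ orthogonally along its boundary. All such surfaces are unstable, so they cannot be found by minimising area, and the methods that do find them make it hard to prescribe the topology. For connected boundary the existence problem was solved by Carlotto, Franz and Schulz [2]. The purpose of this article is to give a simpler proof of their theorem:

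**Theorem 1.1.** *For every integer $g\ge1$ there is a properly embedded free boundary minimal surface $M_g\subset B^3$ which has genus $g$, has connected boundary and is invariant under the dihedral group $\mathbb D_{g+1}$.*

Here $\mathbb D_n$ denotes the group of order $2n$ generated by the half-turns about the horizontal diameters $\xi_1,\dots,\xi_n$, where $\xi_k$ has direction $(\cos(k\pi/n),\sin(k\pi/n),0)$.

As in [2], the surface $M_g$ contains $\xi_1,\dots,\xi_{g+1}$ and has area strictly between $\pi$ and $3\pi$ (see Appendix A). It is also symmetric across $g+1$ vertical planes. These mirrors and the diameters cut it into congruent quadrilaterals, and we construct one of them.

A quadrilateral has a single conformal modulus $\tau$. For each $\tau$ we minimise the Dirichlet energy under the appropriate boundary conditions. The minimal energy attains a maximum as a function of $\tau$. The key observation is that, in suitable coordinates, *every boundary condition is linear in the squares of the components of the map*, while the energy is convex in those squares. This allows us to average two minimisers without leaving $\mathbb R^3$, and so to find a conformal minimiser at the maximum. The topology is fixed from the start, and embeddedness follows by inspecting nodal sets. Apart from textbook material, we use only the boundary regularity of weakly harmonic maps (Theorem 2.3).

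Let us compare this with earlier work. For large $g$, surfaces as in Theorem 1.1 were obtained through gluing by Kapouleas and Wiygul [7]. The proof in [2] rests on equivariant min-max theory for varifolds [10], together with the catenoid estimate, a multiplicity argument, a genus bound and Simon's lifting lemma. Franz and Schulz [5] later derived the topological step from a general semicontinuity theorem within the same theory. None of these tools is needed here. Karpukhin, Kusner, McGrath and Stern [8] realised every orientable topological type, with other symmetry groups, through an existence theory for metrics maximising Steklov eigenvalues. The additional mirror symmetries are not new in themselves: see [7] for large genus, and the discussion of Theorem 1.5 in [9] for genus one.

Several ideas below are borrowed. Varying first the map and then the conformal structure goes back to Douglas and Courant [4], and assembling a surface from reflected quadrilaterals goes back to Schwarz and Lawson [12]. Maximising over conformal classes is the point of view of Fraser and Schoen [6] and of [8]. The closest scheme is that of Choe, Fraser and Schoen [3], who construct surfaces in rectangular boxes from critical points of a function on a moduli space of symmetric conformal structures. The convexity inequality is classical [1], and an argument of this kind was used for harmonic maps into a hemisphere in [14]. Section 4 adapts Radó's nodal argument [13], which was applied to the radial projection of genus zero surfaces in [6, Proposition 8.1]. The two comparison maps in Lemma 3.1 are modelled on the two ends of the sweepout in [2].

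We do not know whether our surfaces are congruent to those in [2] or [7].

## 2. Minimisers for a fixed modulus

Fix $n:=g+1\ge2$ and $\theta:=\pi/(2n)$, and write $e_\alpha:=(\cos\alpha,\sin\alpha,0)$. Let $P_1$ and $P_2$ be the vertical planes through the origin containing $e_0$ and $e_{2\theta}$ respectively, and let $L:=\mathbb Re_\theta$. Denote by $r_1,r_2$ the reflections across $P_1,P_2$, and by $r_3$ the half-turn about $L$.

We have $r_2=r_3r_1r_3$, and $r_3r_1$ is the rotation by $2\theta$ about the vertical axis followed by $x_3\mapsto-x_3$. Hence $G:=\langle r_1,r_2,r_3\rangle$ has order $4n$, is generated by $r_3$ together with either reflection, and acts faithfully on the horizontal plane. The elements preserving the upper half-space form the reflection group $H:=\langle r_1,r_2\rangle$ of order $2n$. A fundamental chamber for $H$ in that half-space is
$$C:=\{\varrho e_\alpha+(0,0,x_3)\ :\ \varrho\ge0,\ x_3\ge0,\ 0\le\alpha\le2\theta\}.$$

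Let $Q:=[0,1]^2$, with coordinates $(s,t)$, interior $Q^\circ$ and lower corners $o:=(0,0)$ and $p:=(1,0)$.

**Definition 2.1.** A map $u\in H^1(Q;\mathbb R^3)$ is *admissible* if, in the sense of traces,

- $u\in P_1$ on the bottom side $\{t=0\}$;
- $u\in P_2$ on the right side $\{s=1\}$;
- $u\in L$ on the left side $\{s=0\}$;
- $|u|=1$ on the top side $\{t=1\}$.

One example is $u=te_{\theta(1+s)}$. For $\tau>0$ we set
$$A(u):=\int_Q|\partial_su|^2\,ds\,dt,\qquad B(u):=\int_Q|\partial_tu|^2\,ds\,dt,\qquad E_\tau(u):=\frac12\Bigl(\frac{A(u)}\tau+\tau B(u)\Bigr).$$
Thus $E_\tau$ is the Dirichlet energy for the metric $\tau^2ds^2+dt^2$, whose conformal coordinate is $z=\tau s+it$. Let $m(\tau)$ be the infimum of $E_\tau$ over admissible maps. An admissible map attaining it is called a *$\tau$-minimiser*.

Let $\Sigma$ be the quotient of $G\times Q$ in which $(\varphi,z)$ is identified with $(\varphi r_1,z)$, $(\varphi r_2,z)$ or $(\varphi r_3,z)$ when $z$ lies on the bottom, right or left side respectively. The group $G$ acts on $\Sigma$ from the left, and we identify $Q$ with $\{1\}\times Q$.

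**Lemma 2.2.** *The space $\Sigma$ is a compact, connected, orientable surface of genus $g$ with connected boundary.*

*Proof.* The corner $o$ gives one interior vertex, surrounded by $4n$ squares. The corner $p$ gives two interior vertices, each surrounded by $2n$ squares. Each upper corner gives $2n$ boundary vertices, at which two squares meet. So $\Sigma$ is a connected surface with $4n+3$ vertices, $6n+4n$ edges and $4n$ faces, whence $\chi(\Sigma)=3-2n=1-2g$.

Each $r_i$ has determinant $-1$ on the horizontal plane, so orienting $\varphi Q$ by the horizontal determinant of $\varphi$ orients $\Sigma$. Finally, the top side of $\varphi Q$ is adjacent to those of $\varphi r_2Q$ and $\varphi r_3Q$. As $r_2$ and $r_3$ generate $G$, the boundary is connected. □

Given $\tau$, the metric $\tau^2ds^2+dt^2$ makes $\Sigma$ flat, with geodesic boundary and at most three cone points, all in the interior. Its conformal structure extends across the cone points, and we fix a smooth $G$-invariant metric in this conformal class.

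Setting $U(\varphi,z):=\varphi u(z)$ identifies the admissible maps $u$ with the $G$-equivariant maps $U\in H^1(\Sigma;\mathbb R^3)$ satisfying $|U|=1$ on $\partial\Sigma$. The Dirichlet energy of $U$ is $4nE_\tau(u)$.

**Theorem 2.3** (Scheven [15], see also [11, Theorem 2]). *Let $\Sigma$ be a smooth compact Riemannian surface with boundary, and let $U\in H^1(\Sigma;B^3)$ satisfy $|U|=1$ on $\partial\Sigma$. Assume that*
$$\int_\Sigma\langle\nabla U,\nabla V\rangle=0\quad\text{for all }V\in H^1\cap L^\infty(\Sigma;\mathbb R^3)\text{ with }V\cdot U=0\text{ on }\partial\Sigma.\tag{1}$$
*Then $U$ is smooth up to the boundary.*

**Lemma 2.4.** *Let $\tau>0$.*

(i) *Every minimising sequence for $E_\tau$ has a subsequence converging weakly to a $\tau$-minimiser $u$, along which $A$ and $B$ converge to $A(u)$ and $B(u)$.*

(ii) *The extension $U$ of any $\tau$-minimiser is smooth on $\Sigma$ and satisfies $|U|<1$ in the interior. Moreover, with $\nu$ the outward unit conormal, there is a function $\mu>0$ such that*
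$$\Delta U=0\ \text{ in }\Sigma,\qquad \partial_\nu U=\mu U\ \text{ on }\partial\Sigma.\tag{2}$$

*Proof.* (i) The condition on the top side and the Poincaré inequality bound the sequence in $H^1$. By compactness of the trace operator, weak limits are admissible. Both $A$ and $B$ are weakly lower semicontinuous, so the limit is a minimiser. Since $A/\tau+\tau B$ converges to its value at the limit, so do $A$ and $B$ separately.

(ii) Replacing $V$ by the average of the fields $\varphi^{-1}V\circ\varphi$ over $\varphi\in G$ changes neither the integral nor the constraint in (1). It therefore suffices to check (1) for equivariant $V$.

If $V$ vanishes on $\partial\Sigma$, we use the variation $U+\varepsilon V$. This shows that $U$ is harmonic, so $|U|\le1$ by the maximum principle. For general $V$ we use
$$\frac{U+\varepsilon V}{\sqrt{1+\varepsilon^2|V|^2}},$$
which is equivariant, has norm one on $\partial\Sigma$ and equals $U+\varepsilon V+O(\varepsilon^2)$ in $H^1$. Thus (1) holds.

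By Theorem 2.3 the map $U$ is smooth, and (1) becomes (2) with $\mu=\frac12\partial_\nu|U|^2$. The function $|U|^2$ is subharmonic, and it vanishes at $o$ because $o$ is fixed by $G$. The strong maximum principle and Hopf's lemma give $|U|<1$ in the interior and $\mu>0$. □

## 3. Choosing the modulus

In this section we find a modulus for which some minimiser is conformal.

**Lemma 3.1.** *The function $m$ attains its maximum on $]0,\infty[$.*

*Proof.* The inequality $E_{\tau'}\le\max\{\tau/\tau',\tau'/\tau\}E_\tau$ shows that $m$ is continuous. It is thus enough to prove that $m\ge\theta/2$, and that $m(\tau)\to\theta/2$ both as $\tau\to0$ and as $\tau\to\infty$. Note that $\theta/2$ is the area of the sector
$$S:=\{\varrho e^{i\beta}\ :\ 0\le\varrho\le1,\ 0\le\beta\le\theta\}\subset\mathbb C.$$

*Lower bound.* Let $\beta(x)$ be the minimum of $\theta$ and the angle between $x$ and the line $L$. The map $\Psi(x):=|x|e^{i\beta(x)}$ is $1$-Lipschitz, and $\beta=\theta$ on $P_1\cup P_2$.

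Let $u$ be a $\tau$-minimiser. Then $\Psi\circ u$ is continuous on $Q$ and locally Lipschitz in $Q^\circ$. It sends the corners $o$, $(0,1)$, $(1,1)$ to $0$, $1$, $e^{i\theta}$, and the three arcs of $\partial Q$ between them into the corresponding sides of $S$. Hence $\Psi\circ u|_{\partial Q}$ winds once around each interior point of $S$, and the image of $Q^\circ$ contains all such points. By the area formula,
$$\theta/2\le E_\tau(\Psi\circ u)\le E_\tau(u)=m(\tau).$$

*Small $\tau$.* The admissible map
$$u=\frac{\sinh(\theta t/\tau)}{\sinh(\theta/\tau)}\,e_{\theta(1+s)}$$
has energy $\frac\theta2\coth(\theta/\tau)$, which tends to $\theta/2$ as $\tau\to0$.

*Large $\tau$.* The function $\zeta(z):=\tanh(\pi z/4)^{1/n}$ maps the half-strip $\{\operatorname{Re}z>0,\ 0<\operatorname{Im}z<1\}$ conformally onto the interior of $S$. Write $\zeta(\tau s+it)=\varrho e^{i\beta}$. Then $\beta=0$ for $t=0$, $\beta=\theta$ for $s=0$, and $\varrho=1$ for $t=1$. Consequently
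$$u=\varrho\,\Bigl(\cos\bigl((1-s)\beta\bigr)\cos\frac{\pi s}2,\ \ \sin\bigl((1-s)\beta\bigr),\ \ \cos\bigl((1-s)\beta\bigr)\sin\frac{\pi s}2\Bigr)$$
is admissible (the right side is sent into the vertical axis).

In the metric $\tau^2ds^2+dt^2$ the square has area $\tau$, and
$$|du|\le|d\zeta|+(\theta+\pi/2)|ds|\le|d\zeta|+\pi/\tau.$$
Moreover $\|d\zeta\|^2_{L^2}\le\theta$, because $\zeta$ is conformal and injective. Therefore $2m(\tau)\le(\sqrt\theta+\pi/\sqrt\tau)^2$, which tends to $\theta$ as $\tau\to\infty$. □

**Lemma 3.2** (Convexity). *Given admissible maps $u,v$ and $\lambda\in[0,1]$, there is an admissible map $w$ with values in $C$ such that*
$$A(w)\le(1-\lambda)A(u)+\lambda A(v),\qquad B(w)\le(1-\lambda)B(u)+\lambda B(v).\tag{3}$$

*Proof.* Define $\tilde w_j:=\sqrt{(1-\lambda)u_j^2+\lambda v_j^2}$ for $j=1,2,3$. The Euclidean norm on $\mathbb R^2$ is $1$-Lipschitz, so $\tilde w\in H^1$ and $\tilde w$ satisfies (3).

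The four conditions of Definition 2.1 imply, respectively,
$$u_2^2=0;\qquad u_1^2\sin^22\theta=u_2^2\cos^22\theta;\qquad u_1^2\sin^2\theta=u_2^2\cos^2\theta\ \text{ and }\ u_3^2=0;\qquad u_1^2+u_2^2+u_3^2=1.$$
Since $0<2\theta\le\pi/2$, for maps with nonnegative components these equations are equivalent to the four conditions. They are linear in the squares, so $\tilde w$ is admissible.

Now consider the map $\Pi\colon\mathbb R^3\to C$ given, for $\varrho\ge0$, by
$$\Pi\bigl(\varrho e_\alpha+(0,0,x_3)\bigr):=\varrho e_{\alpha'}+(0,0,|x_3|),\qquad\alpha':=\min\{2\theta,\operatorname{dist}(\alpha,\pi\mathbb Z)\}.$$
It is $1$-Lipschitz, preserves the norm and sends each of $P_1,P_2,L$ into itself. Hence $w:=\Pi\circ\tilde w$ has the required properties. □

**Proposition 3.3.** *If $m$ is maximal at $\tau$, then there is a $\tau$-minimiser $u$ with values in $C$ whose extension $U$ is weakly conformal.*

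*Proof.* We first find a $\tau$-minimiser with values in $C$ such that
$$A(u)=\tau^2B(u).\tag{4}$$
For $\sigma\ne\tau$ let $u_\sigma$ be a $\sigma$-minimiser. Then $E_\sigma(u_\sigma)=m(\sigma)\le m(\tau)\le E_\tau(u_\sigma)$, that is,
$$(\sigma-\tau)\bigl(A(u_\sigma)-\sigma\tau B(u_\sigma)\bigr)\ge0.$$
As $\sigma\to\tau$ we have $E_\tau(u_\sigma)\to m(\tau)$. Letting $\sigma$ approach $\tau$ from either side and applying Lemma 2.4 (i), we obtain $\tau$-minimisers $u^+$ and $u^-$ with
$$A(u^+)\ge\tau^2B(u^+),\qquad A(u^-)\le\tau^2B(u^-).$$
Choose $\lambda\in[0,1]$ for which the corresponding convex combination of the two values of $A-\tau^2B$ vanishes, and let $u$ be the map that Lemma 3.2 produces from $u^+$ and $u^-$. Both inequalities in (3) must be equalities, for otherwise $E_\tau(u)<m(\tau)$. So $u$ is a $\tau$-minimiser satisfying (4).

Next consider the function
$$\Phi:=4\,\partial_zu\cdot\partial_zu=\tau^{-2}|\partial_su|^2-|\partial_tu|^2-2i\tau^{-1}\partial_su\cdot\partial_tu.$$
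It is holomorphic in $Q^\circ$, integrable, and continuous on $Q\setminus\{o,p\}$. It is real on the top side, by (2) and $|u|=1$. It is also real on the side fixed by $r_i$, because there the tangential and normal derivatives of $U$ lie in the $(+1)$- and $(-1)$-eigenspaces of $r_i$.

By Schwarz reflection, $\Phi$ extends to a doubly periodic function of $z$ which is holomorphic away from the translates of $o$ and $p$, and even about these points. By integrability the singularities are at worst simple poles, and by evenness they are removable. Hence $\Phi$ is a real constant. Its integral vanishes by (4), so $\Phi=0$. □

## 4. Embeddedness

From now on $u$ and $U$ are given by Proposition 3.3, and $h:=U_3$ is the height function. We shall prove that $U$ is an embedding. For each $v\in\mathbb R^3$ the function $\ell=v\cdot U$ is harmonic and satisfies $\partial_\nu\ell=\mu\ell$. In particular,
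$$\int_\Sigma\langle\nabla\ell,\nabla\psi\rangle=\int_{\partial\Sigma}\mu\ell\psi\qquad\text{for all Lipschitz functions }\psi.\tag{5}$$

Let $D$ be the closed disc obtained by gluing the $2n$ squares $\varphi Q$, $\varphi\in H$, along their bottom and right sides only. Let $Z\subset\partial D$ be the union of their left sides. The natural map $D\to\Sigma$ identifies $D\setminus Z$ with an open subset of $\Sigma$, and we also regard $U$ as a map on $D$. We have $h\ge0$ on $D$ and $h=0$ on $Z$. If the squares are numbered cyclically by $k=0,\dots,2n-1$, then
$$U=|U|\,e_{(2k+1)\theta}\quad\text{on the left side of the $k$-th square.}\tag{6}$$

**Lemma 4.1.** *We have $h>0$ on $D\setminus Z$. Moreover, $u$ sends $Q^\circ$ and the open top side into the interior of $C$. It is injective on the left side, and $du\neq0$ on the open left side.*

*Proof.* On $Q$, the distances of $u$ from $P_1$ and $P_2$ are nonnegative functions of the form $v\cdot U$. Both are positive at the corner $(0,1)$, where $u=e_\theta$. So they are positive in $Q^\circ$ by the strong maximum principle. They are positive on the open top side by Hopf's lemma, because $\partial_\nu\ell=\mu\ell$ vanishes wherever $\ell$ does. The same reasoning gives $h>0$ on $D\setminus Z$, provided that $h\not\equiv0$.

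On the open bottom side we have $u_2=0$, hence $\partial_tu_2>0$ by Hopf's lemma, hence $\partial_su\ne0$ by conformality. If $h$ vanished identically, $u_1$ would therefore be strictly monotone along this side. But $u_1$ vanishes at both its endpoints, since $u(o)=0$ and $u(p)\in P_1\cap P_2$. Thus $h\not\equiv0$.

Likewise, on the open left side $\partial_sh>0$, and so $\partial_tu\neq0$. As this side is mapped into a line, $u$ is injective on it. □

Call $\ell=v\cdot U$ *non-vertical* if $(v_1,v_2)\neq0$. By (6), such a function does not vanish identically on $Z$. By unique continuation, it is therefore not a constant multiple of $h$ on any open set.

**Lemma 4.2.** *If $\ell$ is non-vertical, then every component of $\{\ell\ne0\}$ in $D$ meets $Z$.*

*Proof.* Suppose that a component $\Omega$ misses $Z$. Then $\Omega$ is a nodal domain of $\ell$ in $\Sigma$ on which $h>0$. The function $\eta$ equal to $\ell$ on $\Omega$ and to $0$ elsewhere is Lipschitz on $\Sigma$. For $\varepsilon>0$, apply (5) to $\ell$ with $\psi=\eta$, and to $h$ with $\psi=\eta^2/(|h|+\varepsilon)$. Subtracting the results gives Picone's identity
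$$\int_\Omega\Bigl|\nabla\ell-\frac{\ell\,\nabla h}{h+\varepsilon}\Bigr|^2=\int_{\Omega\cap\partial\Sigma}\mu\ell^2\,\frac\varepsilon{h+\varepsilon}.$$
The right-hand side tends to zero with $\varepsilon$. By Fatou's lemma $\ell/h$ is constant on $\Omega$, a contradiction. □

**Lemma 4.3.** *The map $f:=(U_1/h,\,U_2/h)$ is a local diffeomorphism in the interior of $D$.*

*Proof.* Suppose that $df$ is singular at an interior point $z_0$. Then some non-vertical $\ell$ vanishes at $z_0$ together with its gradient. Being harmonic and not identically zero, $\ell$ takes alternating signs on at least four sectors at $z_0$. By Lemma 4.2 there are four paths in $D$ from $z_0$ to $Z$, leaving $z_0$ through four consecutive sectors, along which $\ell$ has signs $+,-,+,-$ except at $z_0$.

By (6), the left sides on which $\ell$ takes positive values are cyclically consecutive, and so are those on which it takes negative values. View $D$ as a round disc in the plane. We can then join the ends of the two positive paths, and the ends of the two negative paths, by disjoint arcs outside $D$. This yields two closed plane curves which meet only at $z_0$ and cross there, which is impossible. □

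**Lemma 4.4.** *The map $u$ is injective on $Q$. If $h(z)>0$, then $u(z)\in P_1$ only if $z$ is on the bottom side, and $u(z)\in P_2$ only if $z$ is on the right side.*

*Proof.* Let $\Gamma$ be the union of the bottom and right sides, with $o$ removed. On the complement of the left side in $Q$ we consider the components of $f$ across and along $L$:
$$\omega:=\frac{u\cdot e_{\theta+\pi/2}}h,\qquad\chi:=\frac{u\cdot e_\theta}h.$$

*The arc $\Gamma$.* The map $f$ vanishes at $p$ and sends each of the two sides forming $\Gamma$ into a ray. By Lemma 4.3, $|f|$ increases strictly along each of them as one moves away from $p$. Together with Lemma 4.1 this proves the second assertion. Since $\omega=-|f|\sin\theta$ on the bottom side and $\omega=|f|\sin\theta$ on the right side, $\omega$ is strictly monotone along $\Gamma$.

*The sets $\{\omega\gtrless c\}$.* Given $c\in\mathbb R$, the function $\ell:=U\cdot e_{\theta+\pi/2}-ch$ is non-vertical and vanishes on the left side of $Q$. A component of $\{\ell\ne0\}$ in $Q$ that missed $\Gamma$ would therefore be a component in $D$ missing $Z$, against Lemma 4.2. So every component of $\{\omega>c\}$ or $\{\omega<c\}$ meets $\Gamma$. By the monotonicity along $\Gamma$, each of these two sets is connected or empty. Since they are relatively open in $Q$, the same holds for their intersections with $Q^\circ$.

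*The interior.* By Lemma 4.3, $N:=\{\omega=c\}\cap Q^\circ$ is a properly embedded one-dimensional submanifold of $Q^\circ$. Each of its components separates $Q^\circ$, and we have just seen that $Q^\circ\setminus N$ has at most two components. Hence $N$ is connected or empty. Again by Lemma 4.3, the derivative of $\chi$ along $N$ never vanishes, so $\chi$ is injective on $N$. Thus $f$, and with it $u$, is injective on $Q^\circ$.

*The open top side.* Suppose that $\omega(z_1)=\omega(z_2)$ for two distinct points of this side. If $\omega$ were equal to a constant $c$ between them, then $\ell$ and $\partial_\nu\ell=\mu\ell$ would vanish on an interval, forcing $\ell\equiv0$. So there are $c\in\mathbb R$ and a point $z_3$ between $z_1$ and $z_2$ such that $z_1,z_2$ lie in one of the sets $\{\omega\gtrless c\}$ and $z_3$ lies in the other. An arc through $Q^\circ$ joining $z_1$ to $z_2$ within the first set separates $z_3$ from $\Gamma$. This is impossible, because the component of the second set containing $z_3$ meets $\Gamma$.

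We have shown that $u$ is injective on $\Gamma$, on $Q^\circ$ and on the open top side. By Lemma 4.1 it is injective on the left side. These four sets partition $Q$. Their images are pairwise disjoint, as they lie respectively in $(P_1\cup P_2)\cap\{x_3>0\}$, in $\operatorname{int}C\cap\{|x|<1\}$, in $\operatorname{int}C\cap\{|x|=1\}$ and in $L$. □

**Lemma 4.5.** *The map $U\colon\Sigma\to B^3$ is an embedding.*

*Proof.* For injectivity, it suffices by equivariance to show that $\varphi u(z)=u(z')$ implies $(\varphi,z)=(1,z')$ in $\Sigma$.

Suppose first that $h(z')>0$. Then $\varphi\in H$. As $C$ is a chamber of the reflection group $H$, we have $u(z)=u(z')$, and $\varphi$ lies in the group generated by those of $r_1,r_2$ that fix this point. By Lemma 4.4, $z=z'$ and the same reflections fix $z$ in $\Sigma$, as required.

Suppose instead that $h(z')=0$. Then $z$ and $z'$ lie on the left side and $|u(z)|=|u(z')|$, so $z=z'$ by (6) and Lemma 4.1. Either $z=o$, which is fixed by all of $G$, or $\varphi$ fixes $e_\theta$ and hence $\varphi\in\{1,r_3\}$. In both cases $\varphi$ fixes $z$.

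Since $U$ is weakly conformal, it remains to check that $dU\neq0$. This holds on $\partial\Sigma$ because $\mu>0$, in the interior of $D$ by Lemma 4.3, and on the open left side by Lemma 4.1. Up to symmetry, only the point $o$ remains.

In a conformal coordinate centred at $o$, each of the $4n$ squares occupies a sector of angle $\theta$. For $j=0,\dots,n-1$, the set $(r_3r_1)^j(Q\cup r_3Q)$ is mapped into the vertical wedge between the angles $2j\theta$ and $2(j+1)\theta$. These sets together fill a half-disc at $o$, on which $U_2\ge0$ and $U_2\not\equiv0$. As $U_2(o)=0$, Hopf's lemma gives $dU_2(o)\ne0$. □

*Proof of Theorem 1.1.* By Proposition 3.3, Lemma 4.5 and Lemma 2.4 (ii), $U$ is a conformal harmonic embedding which meets $\partial B^3$ exactly along $\partial\Sigma$ and has radial conormal there. Thus $U(\Sigma)$ is a properly embedded free boundary minimal surface. It has genus $g$ and connected boundary by Lemma 2.2, and it is $G$-invariant.

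Let $M_g$ be its image under the rotation by $-\theta$ about the vertical axis. This rotation takes the $G$-images of the segment from $0$ to $e_\theta$, all of which lie on $U(\Sigma)$, to the radii making up $\xi_1,\dots,\xi_n$. It takes the conjugates of $r_3$ in $G$ to the half-turns about these diameters. Hence $M_g$ contains the diameters and is $\mathbb D_{g+1}$-invariant. □

## A. Area bounds

The following estimate is not needed for Theorem 1.1. It recovers the bounds obtained in [2].

**Lemma A.1.** *The area of $M_g$ lies strictly between $\pi$ and $3\pi$.*

*Proof.* The surface passes through the origin and is not flat, so the monotonicity formula gives the lower bound. By conformality the area equals $4n\,m(\tau)$, so it remains to show that $m(\tau)<3\theta/2$.

Let $\zeta_1$ be the holomorphic bijection from the rectangle onto the unit sector of angle $\theta$ that sends the corners $o,(1,1),(0,1)$ to $0,1,e^{i\theta}$. Let $\zeta_2$ be the antiholomorphic bijection onto the unit sector of angle $2\theta$ that sends $p,(1,1),(0,1)$ to $0,e^{2i\theta},1$. The product $\zeta_1\zeta_2$, viewed as a map into the horizontal plane, is admissible. Since $\partial_{\bar z}\zeta_1=0=\partial_z\zeta_2$, we have
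$$|d(\zeta_1\zeta_2)|^2=|\zeta_2|^2|d\zeta_1|^2+|\zeta_1|^2|d\zeta_2|^2.$$
Therefore $m(\tau)<E_\tau(\zeta_1)+E_\tau(\zeta_2)=\theta/2+\theta$. □
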